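\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\par\noindent\textbf{Proof.}\ }{\hfill$\blacksquare$\par\medskip}

\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\Ga{\Gamma}
\def\ga{\gamma}
\def\f{\varphi}
\def\SL{SL_n(\ZZ)}

\begin{document}

\title{A short proof of operator-algebraic superrigidity for $\SL$, $n\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bekka proved that, for $n\geq 3$, a character of $\SL$ either comes from
a congruence quotient or vanishes outside the centre, and he deduced that
$\SL$ is superrigid in the unitary groups of finite factors.
We give a short proof of both results. It consists of one averaging lemma
for the Heisenberg group, applied twice, and it needs neither invariant
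measures on tori nor normal forms for conjugacy classes. Apart from
textbook facts, the only result quoted is the solution of the congruence
subgroup problem for $\SL$.
\end{abstract}

\section{Introduction}

By Margulis' superrigidity theorem, a linear representation of a higher
rank lattice is, up to compact groups, the restriction of a representation
of the ambient Lie group. Connes proposed an analogue for operator algebras
(see \cite[p.~86]{Jones}). There the lattice $\Ga$ is represented in a
finite factor, and the part of the Lie group is played by the unitary group
of $L(\Ga)$, the von Neumann algebra of the left regular representation
$\lambda_\Ga$. The first case was settled by Bekka \cite{Bekka}, and the
aim of this paper is to give a simpler proof of his theorem.

Throughout, $n\geq 3$ and $\Ga=\SL$. We write $C=\Ga\cap\{\pm I\}$ for the
centre of $\Ga$, and $\Ga(N)$ for the kernel of the reduction map from
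$\Ga$ onto $SL_n(\ZZ/N\ZZ)$.

\begin{theorem}[Bekka]\label{Super}
Suppose that a finite factor $M$ is generated by the image of a
homomorphism $\pi:\Ga\to U(M)$. Then one of the following holds:
\begin{itemize}
\item[(i)] $M$ is a matrix algebra, and $\pi$ is a multiple of an
irreducible representation of $SL_n(\ZZ/N\ZZ)$ for some $N\geq 1$;
\item[(ii)] for some subgroup $\Lambda$ of finite index in $\Ga$, the map
$\lambda_\Lambda(\ga)\mapsto\pi(\ga)$ extends to a normal unital
$*$-homomorphism $L(\Lambda)\to M$, and hence to a homomorphism
$U(L(\Lambda))\to U(M)$.
\end{itemize}
\end{theorem}

A \emph{character} of $\Ga$ is an extreme point of the convex set of
conjugation invariant positive definite functions $\f$ on $\Ga$ with
$\f(e)=1$. As in \cite{Bekka}, Theorem~\ref{Super} comes from a
classification of these functions.

\begin{theorem}[Bekka]\label{Char}
For every character $\f$ of $\Ga$, one of the following holds:
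\begin{itemize}
\item[(i)] $\f$ is the normalized trace of an irreducible representation
of $SL_n(\ZZ/N\ZZ)$ for some $N\geq 1$;
\item[(ii)] $\f$ vanishes outside $C$, and $\f|_C$ is a unitary character
of $C$.
\end{itemize}
\end{theorem}

Theorem~\ref{Char} has been extended in several directions.
Peterson and Thom \cite{PeTh} treated $SL_2$ over infinite fields and over
rings of $S$-integers with infinitely many units. Peterson \cite{Peterson}
and Boutonnet and Houdayer \cite{BoHo} treated lattices in simple Lie
groups of higher rank, using boundary theory and Property~(T).
For non-uniform lattices in products, see \cite{DGGHL}.
Lavi and Levit \cite{LaLe} carried Bekka's strategy over to elementary
groups over Noetherian rings.

For $\SL$ itself, the most elementary earlier proof that we know is the
original one. It obtains a dichotomy from Burger's classification of the
$SL_{n-1}(\ZZ)$-invariant measures on the $(n-1)$-torus \cite{Burger}.
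To reach (ii), it conjugates an arbitrary matrix into a product of three
matrices of special shape, and then shows that $\f$ vanishes on parabolic
subgroups, on products of two of them, and finally on the triple products.

We keep the division into two cases, but replace all these steps by
Lemma~\ref{Heis}, which concerns two unitaries commuting with their
commutator. Applied to elementary matrices, this lemma gives the dichotomy.
Applied to two transvections adapted to a given non-central $g\in\Ga$, it
produces at once an orthonormal sequence of conjugates of $g$, and this
forces $\f(g)=0$. The congruence subgroup theorem is used only in case (i).
Some form of it is unavoidable, since Theorem~\ref{Char}, applied to the
finite quotients of $\Ga$, shows that every subgroup of finite index
contains some $\Ga(N)$.

Several ingredients are borrowed. The orthogonality criterion for
vanishing, and the search for a common fixed vector by counting traces, are
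Bekka's. Lemma~\ref{Heis} is a variant of Howe's lemma on the vanishing of
characters on the second centre \cite{Howe}; a similar averaging over
commutators, with increasing sequences of fixed-vector projections, occurs
in \cite[Proposition~2.2]{PeTh}. Passing from an arbitrary matrix to a
transvection by commutators is classical in the study of normal subgroups
(see \cite{Brenner}). It has also been used for invariant norms \cite{PSS}
and for recurrent subgroups \cite{GlLe}, and a related rank-one computation
appears in \cite{Chinyere}. Our contribution is the way the two
applications of Lemma~\ref{Heis} are set up.

Sections~\ref{S:Factors} and~\ref{S:Transvections} collect what we need
about finite factors and about transvections. The dichotomy is established
in Section~\ref{S:Dicho}, and its two cases occupy Sections~\ref{S:First}
and~\ref{S:Second}. Theorem~\ref{Super} is derived in Section~\ref{S:Super}.

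\section{Characters and spectral projections}\label{S:Factors}

By the GNS construction, the characters of $\Ga$ are exactly the functions
$\tau\circ\pi$, where $M$ is a finite factor, $\tau$ is its normalized
trace, and $\pi:\Ga\to U(M)$ is a homomorphism with $\pi(\Ga)''=M$
(see \cite{Thoma} or \cite[Chapters 6 and 17]{Dixmier}).
The trace $\tau$ is faithful and normal. We let $M$ act on $L^2(M)$, its
completion for the scalar product $\langle a,b\rangle=\tau(ab^*)$.
We shall use the standard inequality $\tau(q\vee r)\leq\tau(q)+\tau(r)$ for
projections $q,r\in M$.

For $u\in U(M)$, let $E(u)\in M$ be the projection onto the vectors fixed
by $u$. The mean ergodic theorem gives
\begin{equation}\label{Mean}
\tau(bE(u))=\lim_{K\to\infty}\frac1K\sum_{m=1}^K\tau(bu^m)
\qquad\text{for all}\quad b\in M.
\end{equation}
Let
$$
P(u)=\sup_{N\geq 1}E(u^N)
$$
be the spectral projection of $u$ for the set of roots of unity.
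It is the increasing limit of the sequence $E(u^{m!})$, it commutes with
every operator that commutes with $u$, and $P(u^k)=P(u)$ for $k\neq 0$.

Our convention for commutators is $[y,x]=yxy^{-1}x^{-1}$.

\section{Transvections in $\SL$}\label{S:Transvections}

For a vector $v\in\ZZ^n$ and a linear form $\alpha:\ZZ^n\to\ZZ$ with
$\alpha(v)=0$, define $T(v,\alpha)\in\Ga$ by
$$
T(v,\alpha)\,\xi=\xi+\alpha(\xi)v .
$$
We call it a \emph{transvection} if $v\neq0$ and $\alpha\neq0$.
With $(e_i)$ the standard basis and $(e_i^*)$ its dual, the elementary
matrices are the transvections $e_{ij}=T(e_i,e_j^*)$ for $i\neq j$. They
generate $\Ga$.

The maps $v\mapsto T(v,\alpha)$ and $\alpha\mapsto T(v,\alpha)$ turn sums
into products. In particular, \emph{two transvections with the same vector,
or with the same form, commute}. Moreover,
\begin{equation}\label{Conj}
g\,T(v,\alpha)\,g^{-1}=T(gv,\alpha g^{-1})\qquad\text{for all}\quad g\in\Ga.
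\end{equation}
If $\alpha(w)=0$ and $g=T(w,\beta)$, the right-hand side is
$T(v+\beta(v)w,\alpha)$. Hence
\begin{equation}\label{Comm}
[T(w,\beta),T(v,\alpha)]=T(\beta(v)w,\alpha)=T(w,\beta(v)\alpha)
\qquad\text{if}\quad\alpha(w)=0,
\end{equation}
and this commutator commutes with both $T(w,\beta)$ and $T(v,\alpha)$.

Every transvection $T(v,\alpha)$ is conjugate in $\Ga$ to $e_{1n}^m$ for
some $m\neq0$. To see this, use a basis $b_1,\dots,b_n$ of $\ZZ^n$ of
determinant $1$ such that $v\in\ZZ b_1$ and $b_1,\dots,b_{n-1}$ span
$\ker\alpha$.

We quote the congruence subgroup theorem in the following form
\cite{Mennicke,BLS}:
\begin{quote}
\emph{For $n\geq3$ and $N\geq1$, the group $\Ga(N)$ is generated by the
conjugates of $e_{12}^N$ in $\Ga$.}
\end{quote}
The next lemma is a known consequence \cite{Tits}, which is cited in
\cite{Bekka}. For completeness we include a proof, by a computation that
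goes back to Suslin and Vaserstein (see \cite{Suslin,Nica}).

\begin{lemma}\label{Gen}
The subgroup $F$ generated by all the $e_{ij}^N$ contains $\Ga(N^2)$.
\end{lemma}
\begin{proof}
By \eqref{Conj}, a conjugate of $e_{12}^{N^2}$ has the form
$T(v,N^2\alpha)$, where $v=\sum_i v_ie_i$ satisfies $\beta(v)=1$ for some
form $\beta$. We must show that it lies in $F$. We have
$$
\alpha=\beta(v)\alpha-\alpha(v)\beta
=\sum_{i,j}\alpha(e_i)\beta(e_j)\,(v_je_i^*-v_ie_j^*).
$$
Each summand vanishes on $v$ and, as $n\geq3$, on some $e_k$. By
additivity, we may therefore assume that $\alpha(e_k)=0$ for some $k$.
Put $w=v-v_ke_k$. Then $\alpha(w)=e_k^*(w)=0$, and \eqref{Comm} gives
$$
T(v,N^2\alpha)=[T(w,Ne_k^*),T(e_k,N\alpha)]\;T(e_k,N\alpha)^{Nv_k}.
$$
Both $T(w,Ne_k^*)=\prod_{i\neq k}e_{ik}^{Nv_i}$ and
$T(e_k,N\alpha)=\prod_{j\neq k}e_{kj}^{N\alpha(e_j)}$ belong to $F$.
\end{proof}

\section{Proof of Theorem~\ref{Char}: A dichotomy}\label{S:Dicho}

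Fix a character $\f=\tau\circ\pi$, with $M=\pi(\Ga)''$ a finite factor as
in Section~\ref{S:Factors}. The whole proof rests on the following lemma.

\begin{lemma}\label{Heis}
Let $x,y\in U(M)$, and assume that $z=[y,x]$ commutes with $x$ and $y$.
\begin{itemize}
\item[(i)] If $a\in M$ commutes with $y$ and $aP(z)=0$, then
$\tau(x^ka)=0$ for every integer $k\neq0$.
\item[(ii)] $P(x)\leq P(z)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Since $y^mx^ky^{-m}=z^{km}x^k$, we have, for every $m$,
$$
\tau(x^ka)=\tau(y^mx^kay^{-m})=\tau(z^{km}x^ka)=\tau(x^kaz^{km}).
$$
Averaging over $m$ by \eqref{Mean} yields $\tau(x^ka)=\tau(x^kaE(z^k))$.
This is $0$, because $E(z^k)\leq P(z)$.

(ii) Part (i) applies to the projection $a=1-P(z)$. So, for $N\geq1$,
$$
\|aE(x^N)\|_2^2=\tau(aE(x^N))
=\lim_{K\to\infty}\frac1K\sum_{m=1}^K\tau(ax^{Nm})=0 .
$$
Thus $E(x^N)\leq P(z)$ for all $N$.
\end{proof}

\begin{lemma}\label{Dicho}
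Either $P(\pi(t))=1$ for every transvection $t$, or $P(\pi(t))=0$ for every
transvection $t$.
\end{lemma}
\begin{proof}
Put $p_{ij}=P(\pi(e_{ij}))$. For distinct $i,j,k$, we have
$[e_{ij},e_{jk}]=e_{ik}$ and $[e_{jk},e_{ij}]=e_{ik}^{-1}$, so
Lemma~\ref{Heis}(ii) gives
$$
p_{jk}\leq p_{ik}\qquad\text{and}\qquad p_{ij}\leq p_{ik}.
$$
By symmetry in the indices, these are equalities. As $n\geq 3$, one can
pass between any two off-diagonal positions by changing one index at a
time, so all the $p_{ij}$ are the same projection $p$. It commutes with
every $\pi(e_{ij})$, hence is central in the factor $M$, and so is $0$
or $1$. Finally, for a transvection $t=se_{1n}^ms^{-1}$, we get
$P(\pi(t))=\pi(s)p\,\pi(s)^{-1}=p$.
\end{proof}

\section{Proof of Theorem~\ref{Char}: First case}\label{S:First}

Suppose that $P(\pi(t))=1$ for all transvections $t$.
Taking $N=m!$ with $m$ large, we have
$$
\tau\bigl(1-E(\pi(e_{ij}^N))\bigr)<1/n^2\qquad\text{for all}\quad i\neq j.
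$$
The projection $q=\bigwedge_{i\neq j}E(\pi(e_{ij}^N))$ then satisfies
$\tau(1-q)<1$, so $q\neq0$. Let
$$
r=\bigwedge_{\ga\in\Ga(N^2)}E(\pi(\ga))\in M
$$
be the projection onto the vectors fixed by $\Ga(N^2)$.
By Lemma~\ref{Gen}, $r\geq q$. Since $\Ga(N^2)$ is normal, $r$ is central
in $M$. Therefore $r=1$, that is, $\pi$ factors through
$SL_n(\ZZ/N^2\ZZ)$.

The factor $M$ is thus spanned by the finite set $\pi(\Ga)$. So it is a
matrix algebra $M_d(\CC)$, the representation of $\Ga$ on $\CC^d$ is
irreducible, and $\f$ is its normalized trace. This is alternative (i).

\section{Proof of Theorem~\ref{Char}: Second case}\label{S:Second}

Suppose now that $P(\pi(t))=0$ for all transvections $t$.
Since $\pi(C)$ is central in $M$, it consists of scalars, and $\f|_C$ is a
unitary character of $C$. Let $g\in\Ga\setminus C$. We have to show that
$\f(g)=0$.

\medskip\noindent
$\bullet$ {\it First step: two transvections adapted to $g$.}
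As $g$ is not scalar, there is $v\in\ZZ^n$ such that $v$ and $w=gv$ are
linearly independent. As $n\geq3$, there are integral linear forms
$\alpha\neq0$ and $\beta$ with
$$
\alpha(v)=\alpha(w)=0,\qquad \beta(w)=0,\qquad\beta(v)\neq0.
$$
Put $x=T(v,\alpha)$ and $y=T(w,\beta)$. By \eqref{Comm}, the commutator
$z=[y,x]=T(w,\beta(v)\alpha)$ is a transvection commuting with $x$ and $y$.
By \eqref{Conj}, $gxg^{-1}=T(w,\alpha g^{-1})$ has the same vector as $y$,
so it also commutes with $y$.

\medskip\noindent
$\bullet$ {\it Second step: an orthonormal sequence of conjugates of $g$.}
Since $P(\pi(z))=0$, we may apply Lemma~\ref{Heis}(i) to $\pi(x)$, $\pi(y)$
and $a=\pi(gx^{-k}g^{-1})$. This gives
$$
\f(x^kgx^{-k}g^{-1})=0\qquad\text{for all}\quad k\neq0.
$$
The unitaries $u_k=\pi(x^kgx^{-k})$, $k\in\ZZ$, are therefore orthonormal
in $L^2(M)$:
$$
\langle u_k,u_l\rangle=\f(x^{k-l}gx^{-(k-l)}g^{-1})=0
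\qquad\text{for}\quad k\neq l.
$$
But $\langle u_k,1\rangle=\f(g)$ for every $k$, so Bessel's inequality
forces $\f(g)=0$. This is alternative (ii), and Theorem~\ref{Char} is
proved.\hfill$\blacksquare$

\section{Deducing Theorem~\ref{Super} from Theorem~\ref{Char}}\label{S:Super}

Let $M$ and $\pi$ be as in Theorem~\ref{Super}, and apply the preceding
sections to the character $\f=\tau\circ\pi$. In the first case,
Section~\ref{S:First} has already established
Theorem~\ref{Super}(i).

In the second case, take $\Lambda=\Ga$ if $n$ is odd and $\Lambda=\Ga(3)$
if $n$ is even. Then $\Lambda\cap C=\{e\}$, so $\f|_\Lambda=\delta_e$.
Consequently $\pi(\Lambda)$ is an orthonormal basis of $L^2(A)$, where
$A=\pi(\Lambda)''\subset M$. The unitary $W:\ell^2(\Lambda)\to L^2(A)$
given by $W\delta_\ga=\pi(\ga)$ carries $\lambda_\Lambda(\ga)$ to left
multiplication by $\pi(\ga)$. As $A$ acts faithfully and normally on
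$L^2(A)$, conjugation by $W$ is a normal $*$-isomorphism $L(\Lambda)\to A$
extending $\lambda_\Lambda(\ga)\mapsto\pi(\ga)$. This proves
Theorem~\ref{Super}(ii).\hfill$\blacksquare$

\medskip
If $\pi$ is trivial on $C$, then in the second case $\f$ induces $\delta_e$
on $PSL_n(\ZZ)$. The same argument then extends $\pi$ to an isomorphism
$L(PSL_n(\ZZ))\to M$, with no passage to a subgroup.

\begin{thebibliography}{DGGHL25}

\bibitem[BaLS64]{BLS} H. Bass, M. Lazard and J.-P. Serre.
Sous-groupes d'indice fini dans $SL(n,\ZZ)$.
\emph{Bull. Amer. Math. Soc.} {\bf 70}, 385--392 (1964).

\bibitem[Bekk07]{Bekka} B. Bekka.
Operator-algebraic superrigidity for $SL_n(\ZZ)$, $n\geq3$.
\emph{Invent. Math.} {\bf 169}, 401--425 (2007).

\bibitem[BoHo21]{BoHo} R. Boutonnet and C. Houdayer.
Stationary characters on lattices of semisimple Lie groups.
\emph{Publ. Math. IH\'ES} {\bf 133}, 1--46 (2021).

\bibitem[Bren60]{Brenner} J. L. Brenner.
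The linear homogeneous group, III.
\emph{Ann. Math.} {\bf 71}, 210--223 (1960).

\bibitem[Burg91]{Burger} M. Burger.
Kazhdan constants for $SL(3,\ZZ)$.
\emph{J. Reine Angew. Math.} {\bf 413}, 36--67 (1991).

\bibitem[Chin26]{Chinyere} I. Chinyere.
Unipotence of a double commutator with transvections.
arXiv:2609.17006.

\bibitem[Dixm69]{Dixmier} J. Dixmier.
\emph{Les $C^*$-alg\`ebres et leurs repr\'esentations.}
Gauthier-Villars, 1969.

\bibitem[DGGHL25]{DGGHL} A. Dogon, M. Glasner, Y. Gorfine, L. Hanany and A. Levit.
Non-uniform higher-rank lattices are character rigid.
arXiv:2507.21862.

\bibitem[GlLe22]{GlLe} Y. Glasner and W. Lederle.
Strong subgroup recurrence and the Nevo--Stuck--Zimmer theorem.
arXiv:2208.14758.

\bibitem[Howe77]{Howe} R. Howe.
On representations of discrete, finitely generated, torsion-free, nilpotent groups.
\emph{Pacific J. Math.} {\bf 73}, 281--305 (1977).

\bibitem[Jone00]{Jones} V. Jones.
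Ten problems. In: \emph{Mathematics: Frontiers and Perspectives}, 79--91.
American Mathematical Society, 2000.

\bibitem[LaLe20]{LaLe} O. Lavi and A. Levit.
Characters of the group $\mathrm{EL}_d(R)$ for a commutative Noetherian ring $R$.
arXiv:2007.15547.

\bibitem[Menn65]{Mennicke} J. L. Mennicke.
Finite factor groups of the unimodular group.
\emph{Ann. Math.} {\bf 81}, 31--37 (1965).

\bibitem[Nica15]{Nica} B. Nica.
A true relative of Suslin's normality theorem.
\emph{Enseign. Math.} {\bf 61}, 151--159 (2015).

\bibitem[Pete14]{Peterson} J. Peterson.
Character rigidity for lattices in higher-rank groups. Preprint, 2014.

\bibitem[PeTh16]{PeTh} J. Peterson and A. Thom.
Character rigidity for special linear groups.
\emph{J. Reine Angew. Math.} {\bf 716}, 207--228 (2016).

\bibitem[PoSS21]{PSS} L. Polterovich, Y. Shalom and Z. Shem-Tov.
Norm rigidity for arithmetic and profinite groups.
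arXiv:2105.04125.

\bibitem[Susl77]{Suslin} A. A. Suslin.
On the structure of the special linear group over polynomial rings.
\emph{Math. USSR Izv.} {\bf 11}, 221--238 (1977).

\bibitem[Thom64]{Thoma} E. Thoma.
\"Uber unit\"are Darstellungen abz\"ahlbarer, diskreter Gruppen.
\emph{Math. Ann.} {\bf 153}, 111--138 (1964).

\bibitem[Tits76]{Tits} J. Tits.
Syst\`emes g\'en\'erateurs de groupes de congruence.
\emph{C. R. Acad. Sci. Paris}, S\'er. A, {\bf 283}, 693--695 (1976).

\end{thebibliography}
\end{document}
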